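\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[The Inertia Conjecture for Alternating groups]{A short proof of the Inertia Conjecture for Alternating groups of degree less than $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

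\subjclass[2020]{14H30 (Primary) 11S15, 14G17, 14G22 (Secondary)}
\keywords{Inertia Conjecture, Alternating group, rigid patching}

\begin{abstract}
Das's theorem on Abhyankar's Inertia Conjecture treats the groups $A_{p+1}$, $A_{p+3}$, $A_{p+4}$ and $A_{p+5}$ under congruence conditions on $p$. We give a short proof with no case analysis. It applies to every odd prime $p$ and every $A_d$ with $p \le d < 2p$. The main point is that two \'etale covers of the affine line with the same wild inertia group of order $p$ and commuting tame generators can be glued so that the tame generators multiply. One trinomial for each cycle of a permutation, together with one fixed $A_p$-cover, then produces every inertia group.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Abhyankar conjectured, and Raynaud proved (\cite{Ray94}), that the finite quotients of the \'etale fundamental group of $\Aff^1_k$ are exactly the quasi $p$-groups, that is, the finite groups generated by their $p$-subgroups. Abhyankar also predicted which inertia groups the corresponding covers can have at infinity. This is the Inertia Conjecture (IC).

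\begin{conj}[IC, {\cite[Section 16]{Abh01}}]\label{IC}
Let $G$ be a quasi $p$-group and let $I = Q \rtimes C \subset G$, with $Q$ a $p$-group and $C$ cyclic of order prime to $p$. Then $I$ is an inertia group above $\infty$ for some connected $G$-Galois \'etale cover of $\Aff^1$ exactly when $G$ is the normal closure of $Q$.
\end{conj}

The condition is necessary because $\Aff^1$ has no non-trivial tame covers. For the converse, the groups $A_d$ with $p \le d<2p$ are proposed as a test case in \cite[Section 4]{HOPS}. From now on $p$ is odd. Bouw and Pries proved the IC for $A_p$, $p \geq 5$ (\cite{BP}), and Muskat and Pries proved it for $A_{p+2}$ when $p \equiv 2 \pmod 3$ (\cite{MP}). Our subject is the following theorem of Das.

\begin{theorem}[{\cite[Theorem 1.3]{Das}}]\label{thm_Das}
Suppose that $p \equiv 2 \pmod 3$. Then the IC holds for $A_{p+1}$, $A_{p+3}$ and $A_{p+4}$. If moreover $p \ge 17$ and $4 \nmid (p+1)$, it holds for $A_{p+5}$.
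\end{theorem}

The argument in \cite{Das} goes through a list of inertia groups for each degree. Some are inherited from smaller degrees by formal patching. For each of the others one finds a rational function with two branch points, computes its ramification jump and its Galois group, and removes one branch point by Abhyankar's Lemma. The congruences ensure that enough tame inertia is left. Das later deduced the case of $A_{p+1}$, for all $p \geq 5$, from that of $A_p$ and a patching theorem of Pries (\cite{Das2}).

We prove the following result, which contains Theorem \ref{thm_Das}.

\begin{theorem}[Theorem \ref{thm_main}, Corollary \ref{cor_IC}]\label{intro_main}
Let $p$ be an odd prime and $d \ge p$. Every subgroup $P \rtimes C$ of $A_d$, with $P$ generated by a $p$-cycle and $C$ cyclic of order prime to $p$, is an inertia group above $\infty$ for a connected $A_d$-Galois \'etale cover of $\Aff^1$. In particular, the IC holds for $A_d$ whenever $p \le d<2p$.
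\end{theorem}

The idea is to build the tame part of the inertia group one cycle at a time. Suppose that two \'etale covers of $\Aff^1$ have groups $G_0$, $G_1$ and inertia groups $P \rtimes \langle c_0 \rangle$, $P \rtimes \langle c_1 \rangle$, where $c_0$ and $c_1$ commute. We glue them, along one explicit Artin--Schreier cover of a Fermat curve, to obtain a cover with group $\langle G_0,G_1 \rangle$ and inertia group $P \rtimes \langle c_0c_1 \rangle$ (Theorem \ref{thm_product}). Only two equations are then needed. The equation $x=y^p+y^{-t}$ supplies a $t$-cycle on the letters fixed by $P$, and $x=y^p-y^2$ corrects the action on the remaining $p$ letters. We do not have to compute any ramification jump, or even the Galois group of the first equation. No earlier case of the IC and no earlier patching theorem for wild covers is used. Beyond basic ramification theory and spreading out, the only input is rigid GAGA on the projective line.

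Both equations are Abhyankar's (\cite{Abh92}), and their ramification was determined in \cite{MP}. The closest predecessors of Theorem \ref{thm_product} are the following. The case $c_0=c_1=1$ is contained in Raynaud's \cite[Theorem 2.2.3]{Ray94}, which Das extended to covers whose tame inertia has the same order as that of the cover being constructed (\cite[Corollary 4.4]{Das}). Pries patches covers with wild inertia of order $p$ under a numerical hypothesis on the conductors (\cite[Theorem 2.3.7]{Pries}), and this gives the case $c_1=1$ (see \cite{Bis}, \cite{Das2}). Matching Artin--Schreier covers by approximation goes back to \cite{Ray94}. Exchanging the parts of a cover that lie over small discs is the idea behind Raynaud's auxiliary covers (\cite{Ray99}; see also \cite{Wew}). What we add is the use of this exchange to multiply tame generators, and the resulting reduction to single cycles.

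Section \ref{sec_notation} fixes the notation. The two equations are treated in Section \ref{sec_eq} and the gluing in Section \ref{sec_patch}. Section \ref{sec_IC} puts them together.

\section{Notation and Conventions}\label{sec_notation}

\begin{enumerate}
\item For a finite group $G$, a \emph{$G$-cover} of $\PP^1$ is a smooth projective curve, possibly disconnected, with a $G$-action and a finite map to $\PP^1$ which is generically a $G$-torsor. Groups act on functions from the left.
\item If $H \subset G$ and $Y$ is an $H$-cover, $\Ind_H^G Y$ is the induced $G$-cover. It is the disjoint union of $Y$ and its translates, one for each coset of $H$.
\item For $d \ge p$, the group $S_d$ permutes a set $\FF_p \sqcup \Delta$ with $|\Delta|=d-p$, and $A_p=\Alt(\FF_p)$. Let $\tau \in \Sym(\FF_p)$ be translation by $1$, let $P=\langle \tau \rangle$, and let $\theta \in \Sym(\FF_p)$ be multiplication by a primitive root. As a $(p-1)$-cycle, $\theta$ is odd.
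\end{enumerate}
The normalizer of $P$ in $S_d$ is $P \rtimes (\langle \theta \rangle \times \Sym(\Delta))$. So a subgroup $I \subset S_d$ in which $P$ is normal with cyclic quotient has the form
\begin{equation}\label{eq_I}
I=P \rtimes \langle \theta^i \omega \rangle, \qquad \omega \in \Sym(\Delta).
\end{equation}

\begin{definition}
As in \cite{Das}, a pair $(G,I)$ is \emph{realizable} if some connected $G$-cover of $\PP^1$ is \'etale over $\Aff^1$ and has $I$ as the inertia group of a point above $\infty$.
\end{definition}

We use three standard facts. An inertia group is the semidirect product of a normal $p$-subgroup and a cyclic group of order prime to $p$ (\cite[Chapter IV, \S 2]{Serre}). For the Galois closure of a separable map of curves, the orbits of an inertia group on the sheets correspond to the points of the fibre, and their lengths are the ramification indices. Finally, if $(G,I)$ is realizable and $G \neq 1$, then $p$ divides $|I|$, by the Riemann--Hurwitz formula.

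\section{Constructing Covers from Two Equations}\label{sec_eq}

The lemmas of this section are known (\cite{Abh92}, \cite{BP}, \cite{MP}). We include their short proofs.

\begin{lemma}\label{lem_cycle}
Let $\Lambda \subset \Delta$ have $t$ elements, $p \nmid t$, and let $\gamma$ be a $t$-cycle on $\Lambda$ (the identity if $t=1$). There are a transitive subgroup $G$ of $\Alt(\FF_p \sqcup \Lambda)$ and an integer $i$ such that $(G,P \rtimes \langle \theta^i \gamma \rangle)$ is realizable.
\end{lemma}

\begin{proof}
The function $x=y^p+y^{-t}$ has two poles, of orders $p$ and $t$, and its derivative $-ty^{-t-1}$ has no zero away from them. So its Galois closure is \'etale over $\Aff^1$, with a transitive group $G \subset S_{p+t}$. Since $\Aff^1$ has no connected \'etale double cover, $G \subset A_{p+t}$.

An inertia group $I$ above $\infty$ has two orbits, of lengths $p$ and $t$. Its Sylow $p$-subgroup is normal, so it cuts the second orbit into orbits of equal length, and this length is $1$ as $p \nmid t$. Hence this subgroup is generated by a $p$-cycle on the first orbit. Label the sheets by $\FF_p \sqcup \Lambda$ so that it is $P$. Then $I$ has the form \eqref{eq_I} with $\omega$ transitive on $\Lambda$, and after relabelling $\Lambda$ we have $\omega=\gamma$.
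\end{proof}

\begin{lemma}\label{lem_Ap}
The pair $(A_p,P \rtimes \langle \theta^2 \rangle)$ is realizable.
\end{lemma}

\begin{proof}
Let $X \to \PP^1$ be the Galois closure of $x=y^p-y^2$. The only finite critical point is $y=0$, and it has index $2$. So $X$ is \'etale away from $\{0,\infty\}$ and the inertia groups above $0$ are generated by transpositions. The Galois group is transitive of prime degree and contains a transposition, so it is $S_p$.

If $y$ and $y+\delta$ are distinct roots of the equation, then $\delta^{p-1}-\delta=2y$. Thus $x$ is a polynomial of degree $p(p-1)$ in $\delta$, and $p(p-1)$ divides the order of the inertia groups above $\infty$. By \eqref{eq_I}, one of them is $P \rtimes \langle \theta \rangle$.

The double cover $X/A_p \to \PP^1$ is \'etale away from $\{0,\infty\}$, so $X/A_p$ is the projective line with coordinate $\sqrt{x}$. The inertia groups of $X \to X/A_p$ are obtained by intersecting the above groups with $A_p$. So this cover realizes the pair.
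\end{proof}

\section{Constructing Covers by Rigid Patching}\label{sec_patch}

In this section $P=\langle \tau \rangle$ may be any group of order $p$. We begin with equivariant Artin--Schreier theory.

\begin{notation}
Let $P \rtimes C$ be a finite group with $p \nmid |C|$, and define $\chi \colon C \to \FF_p^\times$ by $h^{-1}\tau h=\tau^{\chi(h)}$. Let $C$ act on a $k$-algebra $R$. We call $f \in R$ a \emph{$\chi$-function} if $h(f)=\chi(h)f$ for all $h \in C$. In that case $P \rtimes C$ acts on the \'etale $R$-algebra
\[
R\{f\}=R[z]/(z^p-z-f)
\]
by $\tau|_R=\mathrm{id}$, $\tau(z)=z+1$ and $h(z)=\chi(h)z$ for $h \in C$.
\end{notation}

\begin{lemma}\label{lem_close}
Let $R$ be complete for a $C$-invariant non-archimedean ring norm. If $f$ and $g$ are $\chi$-functions with $\|f-g\|<1$, then $R\{f\}$ and $R\{g\}$ are equivariantly isomorphic over $R$.
\end{lemma}

\begin{proof}
The sum $w=-\sum_{n \ge 0}(f-g)^{p^n}$ is a $\chi$-function with $w^p-w=f-g$. Send $z$ to $z+w$.
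\end{proof}

\begin{lemma}\label{lem_local}
Let $(G,I)$ be realizable, where $I=P \rtimes \langle c \rangle$ and $c$ has order $m$ prime to $p$. Let $\zeta \in k$ be any primitive $m$-th root of unity. Then $(G,I)$ is realized by a cover of the $u$-line whose completed function field at a point above $\infty$ is, with its $I$-action,
\[
k((v^{-1}))\{f\}, \qquad v^m=u, \quad c(v)=\zeta v,
\]
for some $\chi$-function $f \in k[v]$.
\end{lemma}

\begin{proof}
Take any cover realizing the pair, and let $L/k((u^{-1}))$ be its local extension with group $I$. Then $L^P=k((v^{-1}))$ with $v^m=u$, and $c(v)=\zeta^a v$ for a unit $a$ modulo $m$. Represent $a$ by a positive integer prime to $|G|$ and pull back along $u \mapsto u^a$. By coprimality of the degrees, this changes neither $G$ nor $I$. It replaces $v$ by an $a$-th root, so for the new cover $c(v)=\zeta v$.

By Artin--Schreier theory there is $z \in L$ with $\tau(z)=z+1$. For $h \in \langle c \rangle$ we have $\tau(h(z))=h(z)+\chi(h)$. Replacing $z$ by $m^{-1}\sum_h \chi(h)^{-1}h(z)$, we may therefore also assume $h(z)=\chi(h)z$. Then $L=L^P\{f\}$ with $f=z^p-z$. The polynomial part of $f$ is again a $\chi$-function, and by Lemma \ref{lem_close} we may replace $f$ by it.
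\end{proof}

Let $K$ be the completion of an algebraic closure of $k((\pi))$. Its residue field is $k$. We use rigid GAGA in the following form (\cite[\S\S 6.1, 6.3]{Bosch}).

\begin{quote}
Cover $\PP^1_K$ by finitely many affinoid subdomains. Finite morphisms to these affinoids with $G$-actions, together with compatible equivariant isomorphisms over the overlaps, glue to the analytification of a finite $\PP^1_K$-scheme with $G$-action.
\end{quote}
Analytification preserves completed local rings, so smoothness, \'etaleness and inertia groups can be read off from the pieces. The next lemma records two more routine facts.

\begin{lemma}\label{lem_routine}
\begin{enumerate}
\item Let $X \to \PP^1_k$ be a connected $G$-cover. Let $D \subset \PP^1_K$ be a connected affinoid containing all points that reduce into a given non-empty open set $S \subset \Aff^1_k$. Then $X_K|_D$ is connected.
\item A pair $(G,I)$ which is realizable over $K$ is realizable over $k$.
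\end{enumerate}
\end{lemma}

\begin{proof}
(1) The part of $X_K$ above the points reducing into $S$ is the affinoid with ring $\OO(X|_S)\widehat{\otimes}_k K$. This ring is a domain because its reduction $\OO(X|_S)$ is, so this part is connected. Every component of $X_K|_D$ is finite and flat over $D$, so it surjects onto $D$ and meets this part.

(2) The cover, the $G$-action and the points above $\infty$ are defined over a finitely generated $k$-algebra $B \subset K$. After inverting an element of $B$, the curve is smooth and projective over $B$ with geometrically connected fibres, it is finite over $\PP^1_B$ and a $G$-torsor over $\Aff^1_B$, and the points above $\infty$ extend to disjoint sections (\cite[\S\S 8, 9.7, 17.7]{EGA}). Take the fibre over a $k$-point of $B$. As the sections are disjoint, each has the same stabilizer as its point in this fibre.
\end{proof}

We can now multiply tame generators.

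\begin{theorem}\label{thm_product}
Let $G=\langle G_0,G_1 \rangle$ be a finite group and let $P \subset G_0 \cap G_1$ have order $p$. For $j=0,1$ let $I_j=P \rtimes \langle c_j \rangle \subset G_j$, where $c_j$ has order $m_j$ prime to $p$. If $(G_0,I_0)$ and $(G_1,I_1)$ are realizable and $c_0c_1=c_1c_0$, then $(G,P \rtimes \langle c_0c_1 \rangle)$ is realizable.
\end{theorem}

\begin{proof}
Put $x_0=x$ and $x_1=1-x$. Cover the $x$-line $\PP^1_K$ by two disjoint discs and a connected affinoid containing $\infty$:
\[
D_j=\{|x_j| \le |\pi|\} \quad (j=0,1), \qquad U=\{|x_0| \ge |\pi|,\ |x_1| \ge |\pi|\}.
\]
The overlaps are the circles $E_j=\{|x_j|=|\pi|\}$. Fix a primitive $m_0m_1$-th root of unity $\zeta$, and put $\zeta_0=\zeta^{m_1}$, $\zeta_1=\zeta^{m_0}$. Let
\[
R_j=\OO(E_j)[s_j]/(s_j^{m_j}-x_j), \qquad c_j(s_j)=\zeta_js_j.
\]
This is the ring of the circle $|s_j|=|\pi|^{1/m_j}$, and we give it the supremum norm.

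\smallskip
\emph{Step 1: the covers of the discs.}
Apply Lemma \ref{lem_local} to $(G_j,I_j)$ and $\zeta_j$ to get a cover of the $u$-line and a polynomial $f_j \in k[v]$. Extend scalars to $K$ and put $u=x_j/\pi^2$. This gives a $G_j$-cover $Y_j$ of the $x$-line. Over $D_j=\{|u| \le |\pi|^{-1}\}$ it is \'etale, and connected by Lemma \ref{lem_routine}(1).

On $E_j$ we have $|u^{-1}|<1$, so every series in $k((u^{-1}))$ converges there. Hence $Y_j|_{E_j}$ is the base change of the local cover at $u=\infty$ along $k((u^{-1})) \to \OO(E_j)$. Choose $\epsilon_j \in K$ with $\epsilon_j^{m_j}=\pi^2$ and identify $v$ with $s_j/\epsilon_j$. We obtain
\begin{equation}\label{eq_disc}
Y_j|_{E_j} \cong \Ind_{I_j}^{G_j} \Sp R_j\{g_j\}, \qquad g_j=f_j(s_j/\epsilon_j) \in K[s_j].
\end{equation}

\emph{Step 2: the cover of $U$.}
Let $C$ be the external direct product $\langle c_0 \rangle \times \langle c_1 \rangle$. Since $c_0$ and $c_1$ commute, there is a natural homomorphism $P \rtimes C \to G$, which is injective on $I_0$ and on $I_1$. Let $\Gamma$ be its image. Let $Z \to \PP^1_k$ be the connected $C$-cover
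\[
s_0^{m_0}=x, \qquad s_1^{m_1}=1-x,
\]
where $c_j$ multiplies $s_j$ by $\zeta_j$ and fixes $s_{1-j}$. Its inertia group above $\infty$ is generated by $(c_0,c_1)$. Indeed, there $s_j$ is $x^{1/m_j}$ times an element of $k((x^{-1}))$, so the automorphism $x^{1/m_0m_1} \mapsto \zeta x^{1/m_0m_1}$ multiplies $s_j$ by $\zeta_j$.

Choose integers $b_j \ge 1$ with $\zeta_j^{b_j}=\chi(c_j)$. For a power $q$ of $p$ set
\begin{equation}\label{eq_f}
f=g_0\,s_1^{\,b_1q}+g_1\,s_0^{\,b_0q}.
\end{equation}
As $\chi(c_j)^q=\chi(c_j)$, this is a $\chi$-function for $C$. So the equation $z^p-z=f$ over $Z_K$ defines a $(P \rtimes C)$-cover $\widetilde V$ of $\PP^1_K$, \'etale away from $\{0,1,\infty\}$. Let $V$ be the $\Gamma$-cover obtained by dividing $\widetilde V$ by the kernel of $P \rtimes C \to \Gamma$.

\smallskip
\emph{Step 3: gluing.}
On $E_j$, the function $x_{1-j}=1-x_j$ has an $m_{1-j}$-th root in $1+x_jk[[x_j]]$. Setting $s_{1-j}$ equal to this root identifies $Z_K|_{E_j}$ with $\Ind_{\langle c_j \rangle}^C \Sp R_j$. Therefore
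\begin{equation}\label{eq_centre}
V|_{E_j} \cong \Ind_{I_j}^{\Gamma} \Sp R_j\{f\}.
\end{equation}
In $R_j$ we have $\|s_j\|<1$ and $\|s_{1-j}-1\|<1$. So as $q \to \infty$ we have $s_j^q \to 0$ and $s_{1-j}^q \to 1$, and hence $f \to g_j$ by \eqref{eq_f}. Fix $q$ so large that $\|f-g_j\|<1$ in $R_j$ for both $j$. By Lemma \ref{lem_close} there is an $I_j$-equivariant isomorphism $R_j\{f\} \cong R_j\{g_j\}$. In view of \eqref{eq_disc} and \eqref{eq_centre}, these isomorphisms glue
\[
\Ind_{G_0}^G Y_0|_{D_0}, \qquad \Ind_\Gamma^G V|_U, \qquad \Ind_{G_1}^G Y_1|_{D_1}
\]
to a $G$-cover $Y \to \PP^1_K$. Since $0,1 \notin U$, it is \'etale over $\Aff^1_K$.

\smallskip
\emph{Step 4: $Y$ is connected.}
By construction, the subspace $V|_U$ of $Y$ meets both of the connected subspaces $Y_0|_{D_0}$ and $Y_1|_{D_1}$. Moreover $P$ permutes the components of $V|_U$ transitively, because $\widetilde V/P=Z_K$ is connected over $U$ by Lemma \ref{lem_routine}(1). Let $Y'$ be the component of $Y$ containing $Y_0|_{D_0}$. It is stable under $G_0$, in particular under $P$, so it contains $V|_U$. It then contains $Y_1|_{D_1}$, and so it is stable under $G_1$. Thus $Y'$ is stable under $G$, and $Y'=Y$.

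\smallskip
\emph{Step 5: the inertia group.}
Let $J \subset \Gamma$ be the inertia group of a point of $V|_U \subset Y$ above $\infty$. It is the image of an inertia group of $\widetilde V$, and the latter maps onto $\langle (c_0,c_1) \rangle$ in $C$. So $PJ=P \rtimes \langle c_0c_1 \rangle$, a group whose only subgroup of order $p$ is $P$. Since $Y$ realizes $(G,J)$ over $K$, the order of $J$ is divisible by $p$. Hence $P \subset J$ and $J=P \rtimes \langle c_0c_1 \rangle$. Lemma \ref{lem_routine}(2) completes the proof.
\end{proof}

\section{The Inertia Conjecture for Alternating Groups}\label{sec_IC}

We return to the notation of Section \ref{sec_notation}.

\begin{theorem}\label{thm_main}
Let $p$ be an odd prime and $d \ge p$. Let $I \subset A_d$ have a normal subgroup generated by a $p$-cycle, with cyclic quotient of order prime to $p$. Then $(A_d,I)$ is realizable.
\end{theorem}

\begin{proof}
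After relabelling the letters, \eqref{eq_I} gives $I=P \rtimes \langle c \rangle$, where $c=\theta^i\omega$ is even and the cycles of $\omega \in \Sym(\Delta)$ have lengths prime to $p$. Apply Lemma \ref{lem_cycle} once to each non-trivial cycle of $\omega$, and once to each one-element subset of $\Delta$. This gives realizable pairs $(G_l,P \rtimes \langle c_l \rangle)$, $1 \le l \le r$, with $G_l \subset A_d$. The elements $c_1,\dots,c_r,\theta$ commute and have orders prime to $p$. The product $c_1 \cdots c_r$ is even and has the form $\theta^{i'}\omega$. Since $\theta$ is odd, $i \equiv i' \pmod 2$, and so
\[
c=c_1 \cdots c_r\,(\theta^2)^n \quad \text{for some } n \ge 1.
\]
By Lemma \ref{lem_Ap} and repeated use of Theorem \ref{thm_product}, the pair $(G,I)$ is realizable for $G=\langle G_1,\dots,G_r,A_p \rangle \subset A_d$.

For $b \in \Delta$, the group $G \cap \Alt(\FF_p \sqcup \{b\})$ is transitive on $\FF_p \sqcup \{b\}$ and contains the whole stabilizer $A_p$ of $b$. So it equals $\Alt(\FF_p \sqcup \{b\})$. Thus $G$ contains the $3$-cycle $(0,1,b)$ for every letter $b \neq 0,1$, and these generate $A_d$.
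\end{proof}

\begin{corollary}\label{cor_IC}
For every odd prime $p$ and $p \le d<2p$, the IC holds for $A_d$.
\end{corollary}

\begin{proof}
Let $I=Q \rtimes C$ be as in Conjecture \ref{IC}. If $Q=1$, then $(A_d,I)$ is not realizable, and the normal closure of $Q$ is not $A_d$. Otherwise $Q$ is generated by a $p$-cycle, since $d<2p$. Its normal closure is then $A_d$, and $(A_d,I)$ is realizable by Theorem \ref{thm_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Das}]
An odd prime $p \equiv 2 \pmod 3$ is at least $5$, so $p+4<2p$. If $p \ge 17$, then also $p+5<2p$. Apply Corollary \ref{cor_IC}.
\end{proof}

\begin{remark}
Treating all $c$ at once also takes care of some inertia groups that belong to Theorem \ref{thm_Das} but are not reached from the lists in the arXiv version of \cite{Das}. For $A_{p+4}$ the list consists of the elements $\theta\gamma_2$, $\theta^2\gamma_3$ and $\theta\gamma_4$, where $\gamma_t \in \Sym(\Delta)$ is a $t$-cycle, and Abhyankar's Lemma supplies their powers. If $p \equiv 1 \pmod 4$, none of these powers is a double transposition $\omega \in \Sym(\Delta)$. So the group $P \times \langle \omega \rangle$ needs a further argument, which Theorem \ref{thm_main} provides.
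\end{remark}

\end{document}
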